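\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Length}{\textnormal{Length}}

\title{Filamentation near zonal vortex caps without stability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marin and Roulley on the growth of the
interface length near monotone zonal vortex caps of the rotating sphere. The
original argument rests on the nonlinear stability theorem of Caprino and
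Marchioro. We show that no stability result is needed: one scalar differential
inequality controls both the latitudinal drift of the particles and the
perturbation of the velocity. As a by-product, the theorem extends to
non-monotone zonal caps with non-vanishing absolute vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}
We first recall the equations and the earlier work on the problem, then the
class of solutions under study. We end with the filamentation theorem and an
outline of the new proof.

\subsection{The model and related literature}
We describe the unit sphere $\Sph\subset\mathbb{R}^3$ by the co-latitude
$\theta\in[0,\pi]$ and the longitude $\varphi$, and write $\theta_{\bx}$ for the
co-latitude of a point $\bx$. The metric is $d\theta^2+\sin^2(\theta)d\varphi^2$,
the area element is $d\sigma=\sin(\theta)d\theta d\varphi$, and
$(\mathbf{e}_\theta,\mathbf{e}_\varphi)$ is the associated orthonormal frame. If
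the sphere rotates at speed $\gamma\in\mathbb{R}$, the absolute vorticity $\zeta$
and the velocity $u$ of an ideal fluid obey
\begin{equation}\label{model}
\partial_t\zeta+u\cdot\nabla\zeta=0,\qquad
u=\nabla^{\perp}G\big[\zeta+2\gamma\cos(\theta)\big],\qquad
\int_{\Sph}\zeta\,d\sigma=0,
\end{equation}
where, $|\cdot|$ being the Euclidean norm of $\mathbb{R}^3$,
$$\nabla^{\perp}g\triangleq-\frac{\partial_\varphi g}{\sin(\theta)}\,\mathbf{e}_\theta
+\partial_\theta g\,\mathbf{e}_\varphi,\qquad
G[f](\bx)\triangleq\frac{1}{2\pi}\int_{\Sph}\log|\bx-\by|\,f(\by)\,d\sigma(\by).$$
For bounded $f$ with zero mean, $G[f]$ is a $C^1$ solution of $\Delta G[f]=f$,
and differentiating the kernel gives
\begin{equation}\label{kernel}
\big|\nabla^{\perp}G[f](\bx)\big|\leqslant
\frac{1}{2\pi}\int_{\Sph}\frac{|f(\by)|}{|\bx-\by|}\,d\sigma(\by).
\end{equation}

Numerical experiments have long shown that vorticity interfaces shed filaments,
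see Dritschel \cite{D88}. Choi and Jeong \cite{CJ21} proved that the perimeter of
a planar disc with a thin handle grows linearly over a long finite time. They use
the $L^1$-stability of the disc to show that two boundary points turn at
different angular speeds, so that the arc between them winds up. In an annulus,
this twisting mechanism appears in the work of Nadirashvili \cite{N91}. Marin and
Roulley \cite{MR25} obtained the corresponding result on the rotating sphere,
where the stability input is the theorem of Caprino and Marchioro \cite{CM88} on
monotone zonal flows. For specially designed patches in the plane or in the half
cylinder, perimeter growth for all time is known \cite{B25,CJL22,DEJ24}, again by
way of stability.

\subsection{Vortex cap solutions}
We work in the framework of \cite{GHR23,MR25}. The solution of \eqref{model}
with a bounded, zero-mean datum $\zeta_0$ is the Lagrangian solution of Yudovich's
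theory \cite{Y63}. Thus $u$ is continuous on $[0,\infty)\times\Sph$ and has a
continuous flow $\phi$, each $\phi(t,\cdot)$ is an area-preserving homeomorphism,
and
\begin{equation}\label{flow}
\partial_t\phi(t,\bx)=u\big(t,\phi(t,\bx)\big),\qquad\phi(0,\bx)=\bx,\qquad
\zeta\big(t,\phi(t,\bx)\big)=\zeta_0(\bx).
\end{equation}
Nothing else about solutions will be used.

\begin{defin}
A solution is a \emph{vortex cap solution} if $\zeta_0$ is constant on each of
finitely many regions separated by simple closed curves, called
\emph{interfaces}. A \emph{zonal cap} is a zero-mean function of the form
\begin{equation}\label{zonal}
\zeta_\star(\theta)=\omega_1\mathbf{1}_{0\leqslant\theta<\theta_1}
+\omega_2\mathbf{1}_{\theta_1\leqslant\theta<\theta_2}+\dots
+\omega_N\mathbf{1}_{\theta_{N-1}\leqslant\theta\leqslant\pi},
\end{equation}
with $N\geqslant2$ and $0<\theta_1<\dots<\theta_{N-1}<\pi$. It is \emph{monotone}
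if $\omega_1<\dots<\omega_N$ or $\omega_1>\dots>\omega_N$.
\end{defin}

For a curve $\Gamma(0)$ we set $\Gamma(t)\triangleq\phi\big(t,\Gamma(0)\big)$.
Lengths are allowed to be infinite, so the regularity of interfaces plays no role.

\subsection{Main result and strategy of proof}
The following statement contains \cite[Thm.~1.1]{MR25}, in which the direction of
monotonicity is in addition tied to the sign of $\gamma$.

\begin{theo}[Filamentation near monotone zonal caps]\label{main}
Let $\gamma\in\mathbb{R}$, let $\zeta_\star$ be a monotone zonal cap
\eqref{zonal}, and set $\mu_0\triangleq\min(\theta_1,\pi-\theta_{N-1})$. For
$0<|\mu|<\mu_0$ there are $\kappa=\kappa(\mu)>0$ and $T_0=T_0(\mu)>0$ with the
following property. For all $\mathtt{M}\geqslant1$ and $T>T_0$ there is
$\overline{\delta}=\overline{\delta}(\mu,\mathtt{M},T)>0$ such that, if a vortex
cap solution of \eqref{model} satisfies
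\begin{equation}\label{data}
\|\zeta_0-\zeta_\star\|_{L^1(\Sph)}<\overline{\delta},\qquad
\|\zeta_0\|_{L^\infty(\Sph)}\leqslant\mathtt{M},
\end{equation}
and if an initial interface $\Gamma(0)$ meets both $\{\theta=\theta_{k_0}\}$ and
$\{\theta=\theta_{k_0}+\mu\}$ for some $k_0\in\{1,\dots,N-1\}$, then
$$\sup_{0\leqslant t\leqslant T}\Length\big(\Gamma(t)\big)\geqslant\kappa(T-T_0).$$
\end{theo}

\begin{remark}
Three comments are in order.
\begin{enumerate}
\item The condition $\mu\neq0$ is implicit in the statement of \cite{MR25} and
explicit in its Section 3.2. It is necessary, since for $\mu=0$ the steady
solution $\zeta_\star$ would be a counterexample.
\item Monotonicity serves only to exclude a band in rigid rotation. The same
proof gives the theorem for every zonal cap whose values $\omega_k$ are all
non-zero, in any order. See Remark \ref{general}.
\item Our $\overline{\delta}$ is doubly exponentially small in $T$, and we do not
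show that $\zeta$ stays near $\zeta_\star$ after time $T$. The theorem of
\cite{MR25} asserts neither a rate nor such a bound.
\end{enumerate}
\end{remark}

Here is the idea. Suppose that no particle has changed its co-latitude by more
than $h$. Then, apart from the transported initial error, $\zeta-\zeta_\star$
lives within distance $h$ of the parallels $\{\theta=\theta_k\}$. Vorticity in
such strips induces a velocity of size $h\log(e/h)$, and only this velocity can
move particles across parallels. Hence
$$h'\lesssim h\log(e/h),$$
which keeps $h$ small up to any prescribed time if the initial error is small
enough. Inequalities of this type are classical in the uniqueness theory for
bounded vorticity \cite{MP94,Y63}, and what we obtain is an instance of continuous
dependence on the data. The point is that near a zonal cap it follows from the
size bound \eqref{kernel} alone, without comparing two flow maps.

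This inequality replaces the stability theorem of \cite{CM88}, together with the
variational and rearrangement arguments behind it. We conclude by the winding
argument of \cite{CJ21,MR25}, with two further savings. First, the interface meets
every parallel between $\theta_{k_0}$ and $\theta_{k_0}+\mu$. So it is enough that
the zonal angular velocity $\Omega$ be non-constant there, and the second-order
expansions and case analysis of \cite[Lem.~3.1]{MR25} are not needed. Second, we
estimate the longitude of two particles only, using just the continuity of
$\Omega$. This takes the place of the three-term flow comparison in
\cite[Prop.~3.2]{MR25}.

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{sec prelim} contains two
time-independent lemmas. In Section \ref{sec proof} we confine the flow and deduce
Theorem \ref{main}.

\section{Preliminary properties}\label{sec prelim}
From now on, $\zeta_\star$ is a zonal cap \eqref{zonal}, not assumed monotone
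unless we say so, and
$u_\star\triangleq\nabla^{\perp}G[\zeta_\star+2\gamma\cos(\theta)]$ is its
velocity.

\subsection{Analysis of zonal caps}
We compute the angular velocity of a zonal cap and check that it shears.

\begin{lem}\label{lem shear}
For $\theta\in(0,\pi)$, define the continuous functions
$$F(\theta)\triangleq\int_0^\theta\zeta_\star(s)\sin(s)\,ds,\qquad
\Omega(\theta)\triangleq\gamma+\frac{F(\theta)}{\sin^2(\theta)}.$$
\begin{enumerate}[label=(\roman*)]
\item Away from the poles, $u_\star=\Omega(\theta)\sin(\theta)\,\mathbf{e}_\varphi$.
\item If $\Omega$ is constant on a non-empty open interval, then $F$ vanishes on
that interval.
\item If $\zeta_\star$ is monotone, then $F$ has no zero in $(0,\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The kernel of $G$ is rotation invariant, so the $C^1$ function
$g\triangleq G[\zeta_\star+2\gamma\cos(\theta)]$ depends only on $\theta$, and
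$u_\star=g'(\theta)\mathbf{e}_\varphi$. Its Poisson equation reads
$\big(\sin(\theta)g'\big)'=\big(\zeta_\star+2\gamma\cos(\theta)\big)\sin(\theta)$.
Integrating from $0$ gives $\sin(\theta)g'=F+\gamma\sin^2(\theta)$.

$(ii)$ On this interval, $F=c(1-z^2)$ for some constant $c$, where
$z=\cos(\theta)$. On a subinterval where $\zeta_\star$ is constant, $F$ is also an
affine function of $z$. Therefore $c=0$.

$(iii)$ Recall that $\zeta_\star$ has zero mean. If $F(a)=0$, then its averages
over $\{\theta<a\}$ and $\{\theta>a\}$ are both zero. For a monotone cap these
two averages are different.
\end{proof}

\subsection{Velocity estimate}
We now bound the velocity induced by a vorticity which is concentrated in the
strips
$$S_h\triangleq\Big\{\by\in\Sph\quad\textnormal{s.t.}\quad
\min_{1\leqslant k\leqslant N-1}|\theta_{\by}-\theta_k|\leqslant h\Big\}.$$

\begin{lem}\label{lem strip}
Let $A\geqslant1$ and $0<h\leqslant1$. If $f$ has zero mean,
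$\|f\|_{L^\infty(\Sph)}\leqslant A$ and
$\|f\|_{L^1(\Sph\setminus S_h)}\leqslant h^2$, then
$$\big\|\nabla^{\perp}G[f]\big\|_{L^\infty(\Sph)}\leqslant2NA\,h\log(e/h).$$
\end{lem}

\begin{proof}
Fix $\bx\in\Sph$. For $r>0$, let $B_r\triangleq\{\by\in\Sph:|\bx-\by|<r\}$, which
has area $\pi\min(r,2)^2$. Each parallel meets $B_r$ in an arc of length at most
$2\pi\min(r,1)$. Indeed, the whole parallel has length at most $2\pi$, and the arc
is a convex plane curve contained in a disc of radius $r$, hence no longer than
the boundary of that disc. Integrating in $\theta$, we get
$\sigma(B_r\cap S_h)\leqslant4\pi(N-1)h\min(r,1)$. So
$m(r)\triangleq\int_{B_r}|f|\,d\sigma$ satisfies
$$m(r)\leqslant\pi Ar^2\qquad\textnormal{and}\qquad
m(r)\leqslant h^2+4\pi(N-1)Ah\min(r,1).$$
We apply Fubini's theorem, then the first bound for $r<h$ and the second for
$r>h$:
$$\int_{\Sph}\frac{|f(\by)|}{|\bx-\by|}\,d\sigma(\by)
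=\int_0^\infty\frac{m(r)}{r^2}\,dr
\leqslant\pi Ah+h+4\pi(N-1)Ah\log(e/h)\leqslant4\pi NAh\log(e/h).$$
The lemma now follows from \eqref{kernel}.
\end{proof}

\section{Proof of the filamentation}\label{sec proof}
We first show that particles stay near their initial parallel, and then that the
shear winds up any curve crossing the parallels. Given a solution of
\eqref{model}, we write $v\triangleq u-u_\star$ and denote by $\Theta(t,\bx)$ the
co-latitude of $\phi(t,\bx)$.

\subsection{Flow confinement}

\begin{prop}\label{prop conf}
Let $\mathtt{M}\geqslant1$, $T>0$ and $0<\varepsilon<1$. Set
\begin{equation}\label{delta}
K\triangleq2N\big(\mathtt{M}+\|\zeta_\star\|_{L^\infty(\Sph)}\big),\qquad
\overline{\delta}\triangleq(\varepsilon/e)^{2e^{KT}}.
\end{equation}
If \eqref{data} holds, then for all $t\in[0,T]$ and $\bx\in\Sph$,
\begin{equation}\label{conf}
|\Theta(t,\bx)-\theta_{\bx}|\leqslant
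\int_0^t\|v(\tau,\cdot)\|_{L^\infty(\Sph)}\,d\tau\leqslant\varepsilon.
\end{equation}
\end{prop}

\begin{proof}
$\blacktriangleright$ \textit{First inequality.} The co-latitude is the geodesic
distance to the north pole, so $t\mapsto\Theta(t,\bx)$ is Lipschitz. Away from the
poles, $\partial_t\Theta=u\cdot\mathbf{e}_\theta=v\cdot\mathbf{e}_\theta$ by Lemma
\ref{lem shear}-$(i)$. At a pole $\Theta$ is extremal, so its derivative vanishes
if it exists. Hence $|\partial_t\Theta|\leqslant\|v(t,\cdot)\|_{L^\infty(\Sph)}$
for almost every $t$, and we integrate.

$\blacktriangleright$ \textit{Second inequality.} Consider the non-decreasing
$C^1$ function
$$h(t)\triangleq\overline{\delta}^{\,1/2}
+\int_0^t\|v(\tau,\cdot)\|_{L^\infty(\Sph)}\,d\tau.$$
Let $\by=\phi(t,\bx)\notin S_{h(t)}$. By the first inequality, no $\theta_k$ lies
between $\theta_{\bx}$ and $\theta_{\by}$, endpoints included. So
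$\zeta_\star(\by)=\zeta_\star(\bx)$, and \eqref{flow} gives
$\zeta(t,\by)-\zeta_\star(\by)=\zeta_0(\bx)-\zeta_\star(\bx)$. Since the flow
preserves area,
$$\|\zeta(t,\cdot)-\zeta_\star\|_{L^1(\Sph\setminus S_{h(t)})}
\leqslant\|\zeta_0-\zeta_\star\|_{L^1(\Sph)}\leqslant h(t)^2.$$
Moreover, $|\zeta-\zeta_\star|\leqslant\mathtt{M}+\|\zeta_\star\|_{L^\infty(\Sph)}$
and $v=\nabla^{\perp}G[\zeta-\zeta_\star]$. As long as $h\leqslant1$, Lemma
\ref{lem strip} therefore yields
$$h'\leqslant Kh\log(e/h),$$
which means that $e^{Kt}\log\big(e/h(t)\big)$ is non-decreasing. For such times
$t\leqslant T$, the choice \eqref{delta} gives
$$\log\big(e/h(t)\big)\geqslant e^{-KT}\log\big(e/h(0)\big)
\geqslant\log(e/\varepsilon),$$
that is, $h(t)\leqslant\varepsilon<1$. Thus $h$, which starts below $1$, cannot
reach $1$ on $[0,T]$, and $h\leqslant\varepsilon$ on the whole interval.
\end{proof}

\subsection{Stretching argument}
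The next estimate involves the lengths at both times $0$ and $t$. For this reason
it needs no assumption on how much the initial curve winds.

\begin{prop}\label{prop stretch}
Let $0<a<b<\pi$ be such that $\alpha\triangleq|\Omega(b)-\Omega(a)|>0$, and set
$\beta\triangleq\frac12\min\big(\sin(a),\sin(b)\big)$. For all
$\mathtt{M}\geqslant1$ and $T>0$ there is $\overline{\delta}>0$ such that, under
\eqref{data}, every simple closed curve $\Gamma(0)$ meeting $\{\theta=a\}$ and
$\{\theta=b\}$ satisfies
$$\forall t\in[0,T],\qquad
\Length\big(\Gamma(0)\big)+\Length\big(\Gamma(t)\big)
\geqslant\beta\Big(\frac{\alpha t}{2}-2\Big).$$
\end{prop}

\begin{proof}
By continuity, we can choose $\varepsilon\in(0,\beta]$ such that
\begin{equation}\label{eps}
|\Omega(\theta)-\Omega(p)|\leqslant\frac{\alpha}{4}\qquad
\textnormal{whenever }p\in\{a,b\}\textnormal{ and }|\theta-p|\leqslant\varepsilon.
\end{equation}
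Define $\overline{\delta}$ by \eqref{delta}, so that \eqref{conf} holds.

Follow $\Gamma(0)$ from a point of $\{\theta=a\}$ until it first hits
$\{\theta=b\}$, and keep the part after its last visit to $\{\theta=a\}$. This is
a simple arc $c:[0,1]\to\Gamma(0)$ which runs from $\{\theta=a\}$ to
$\{\theta=b\}$ inside the band $\{a\leqslant\theta\leqslant b\}$. On this band
$\sin(\theta)\geqslant2\beta$, so \eqref{conf} gives
$$\forall(t,s)\in[0,T]\times[0,1],\qquad
\sin\Theta\big(t,c(s)\big)\geqslant2\beta-\varepsilon\geqslant\beta.$$
In particular, the continuous map $(t,s)\mapsto\phi\big(t,c(s)\big)$ avoids the
poles. As the rectangle is simply connected, this map has a continuous longitude
$\Phi(t,s)\in\mathbb{R}$. Set $W(t)\triangleq\Phi(t,1)-\Phi(t,0)$. Along the arc
$\phi(t,c(\cdot))\subset\Gamma(t)$ the length element is at least
$\beta|d\varphi|$, whence
\begin{equation}\label{length}
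\forall t\in[0,T],\qquad\Length\big(\Gamma(t)\big)\geqslant\beta|W(t)|.
\end{equation}

By \eqref{flow} and Lemma \ref{lem shear}-$(i)$, we have
$\partial_t\Phi=\Omega(\Theta)+v\cdot\mathbf{e}_\varphi/\sin(\Theta)$ along the
trajectory of $c(s)$. We integrate this at the two endpoints. For $(s,p)=(0,a)$
and $(s,p)=(1,b)$, the bounds \eqref{conf} and \eqref{eps} give
$$\big|\Phi(t,s)-\Phi(0,s)-\Omega(p)t\big|
\leqslant\frac{\alpha t}{4}+\frac{\varepsilon}{\beta}
\leqslant\frac{\alpha t}{4}+1.$$
Subtracting, we find $|W(t)|+|W(0)|\geqslant|W(t)-W(0)|\geqslant\frac{\alpha t}{2}-2$.
It remains to apply \eqref{length} at times $0$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<|\mu|<\mu_0$. For each $k\in\{1,\dots,N-1\}$, Lemma
\ref{lem shear}-$(ii)$ and $(iii)$ provide $a_k<b_k$ between $\theta_k$ and
$\theta_k+\mu$ with $\Omega(a_k)\neq\Omega(b_k)$. Let $\alpha_k$, $\beta_k$ and
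$\overline{\delta}_k$ be the corresponding constants in Proposition
\ref{prop stretch}, and put
$$\kappa\triangleq\min_k\frac{\alpha_k\beta_k}{4},\qquad
T_0\triangleq\max_k\frac{4}{\alpha_k},\qquad
\overline{\delta}\triangleq\min_k\overline{\delta}_k.$$
The numbers $\kappa$ and $T_0$ depend only on $\zeta_\star$ and $\mu$. Being
connected, the interface $\Gamma(0)$ meets $\{\theta=a_{k_0}\}$ and
$\{\theta=b_{k_0}\}$. Hence, for $T>T_0$,
\[
\sup_{0\leqslant t\leqslant T}\Length\big(\Gamma(t)\big)
\geqslant\frac{\Length\big(\Gamma(0)\big)+\Length\big(\Gamma(T)\big)}{2}
\geqslant\frac{\alpha_{k_0}\beta_{k_0}}{4}\Big(T-\frac{4}{\alpha_{k_0}}\Big)
\geqslant\kappa(T-T_0).\qedhere
\]
\end{proof}

\begin{remark}\label{general}
Monotonicity entered only through Lemma \ref{lem shear}-$(iii)$. For an arbitrary
zonal cap and given $k_0$ and $\mu$, the conclusion therefore holds as soon as $F$
is not identically zero between $\theta_{k_0}$ and $\theta_{k_0}+\mu$. Since
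$F'=\zeta_\star\sin(\theta)$ away from the jumps, this is always the case when no
$\omega_k$ vanishes.
\end{remark}

\end{document}
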